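\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Batch}{\textsc{Batch}}
\newcommand{\yz}{\widehat{yz}}

\begin{document}

\title{Simpler Weight Scaling for $f$-factors of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabow proved that a maximum weight $f$-factor of a multigraph can be found in time
$O(\sqrt{\Phi\log\Phi}\,m\log\Phi W)$. Here $m$ is the number of edges, $\Phi$ is the
number of edges in an $f$-factor, and the weights are integers of magnitude at most $W$.
We give a short proof of this theorem with a different deterministic algorithm.

Each scale is a recursion of constant depth on the blossoms of the previous scale. A call
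discards all its large blossoms at once. This can obstruct only a few free vertices,
however big the duals of those blossoms are. The other free vertices are counted by the
argument of Hopcroft and Karp. The analysis depends only on how far apart two nearly perfect
matchings can be. So it applies to a fixed sparse reduction from $f$-factors to ordinary
matching, and $f$-factor blossoms are never needed. For ordinary matching the same proof
gives the bound $O(\sqrt n\,m\log nW)$ of Duan, Pettie and Su.
\end{abstract}

\section{Introduction}

Weight scaling is easy on bipartite graphs, where one scale passes only vertex duals to the
next. On general graphs it also passes blossoms, and most of the work goes into removing
them. We consider this difficulty for maximum weight $f$-factors. The input is a multigraph
$G$, loops allowed, with $n$ vertices, $m$ edges and integer weights of magnitude at most
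$W$. An \emph{$f$-factor} is a set of edges giving each vertex $v$ degree $f(v)$. It has
$\Phi=\sum_v f(v)/2$ edges. The relevant deterministic time bounds are
\[
\begin{cases}
O(\sqrt{\Phi}\;m\log\Phi W)&G\text{ bipartite \cite{GT89},}\\
O(\sqrt n\;m\log nW)&f\equiv1\text{ \cite{DPS},}\\
O(\sqrt{\Phi\log\Phi}\;m\log\Phi W)&G\text{ and }f\text{ arbitrary \cite{G20}.}
\end{cases}
\]
For simple graphs there is also the bound $\widetilde O(n^{2/3}m\log W)$ of Duan, He and
Zhang \cite{DHZ}. Faster randomized algorithms have recently been announced for the
unweighted problems \cite{OAI,LLZ}.

We give a new proof of the third bound, which is due to Gabow. His proof builds on the
matching algorithm of Gabow and Tarjan \cite{GT91}. It dissolves the old blossoms gradually,
in shells along heavy paths, and pays for this with a recursive system of credits. It then
extends the method to the $f$-factor blossoms of \cite{G18} by expanding and compressing
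edges in every scale. We replace all of this with three observations.

\begin{quote}
Call an old blossom large if it contains more than a $1/K$ fraction of the vertices under
consideration. By giving up $K$ edges, the old matching can be rearranged so that it crosses
no large blossom. Discarding all the large blossoms therefore costs only $O(K)$ extra searches.

The remaining blossoms can be handled recursively. When $K$ is the fifth root of the number
of vertices there are only five levels, so the errors made at different levels can simply be
added.

The resulting time bound depends on the distance between nearly perfect matchings. Replacing
each vertex of $G$ by a superconcentrator gives a matching problem with $O(m)$ edges in which
this distance is $O(\Phi\log\Phi)$.
\end{quote}

The closest earlier algorithm is the \textsc{Liquidationist} of Duan, Pettie and Su
\cite{DPS}. From it we take the division into large and small blossoms, the ``liquidation''
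of a blossom by moving its dual onto its vertices, and the use of lower bounds on duals to
confine a search to a blossom. That algorithm must keep the total dual of its large blossoms
small, so its scales end with imperfect matchings. To reach $O(\sqrt n\,m)$ time per scale it
is combined with the shell algorithm of \cite{G85}. Our first observation makes both measures
unnecessary. It extends the comparison matching of \cite{GT91,G20} from one chain of blossoms
to a tree with few leaves. Our ``bonuses'' are a form of the relaxed complementary slackness
of \cite{GT89,GT91}, and the counting of long paths comes from \cite{HK}. Subproblems with
artificial boundary vertices are also solved and merged in \cite{WZ}. The vertex gadget is a
sparse version of Tutte's \cite{Tu}; see \cite{DK} for sparse vertex gadgets in matching and
\cite{HRT} for superconcentrators as gadgets. We claim no novelty for the gadget itself.

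The proof uses three published tools. Two are standard matching subroutines that \cite{G20}
also uses: one search of Edmonds' algorithm, and finding a maximal set of disjoint augmenting
paths. The third is the explicit superconcentrator of Gabber and Galil \cite{GG}. It makes
the constant factor for $f$-factors large. No result about scaling or about $f$-factors is
assumed.

Section~\ref{AlgSec} gives the matching algorithm and proves it correct.
Section~\ref{TimeSec} bounds its time. Section~\ref{FactorSec} deduces the result for
$f$-factors, Theorem~\ref{FactorThm}. Appendix~\ref{NetApp} recalls how the
superconcentrators are built.

\paragraph*{Terminology}
For a function $g$ and a set $S$ we write $g(S)=\sum_{s\in S}g(s)$. The edges with both ends
in a vertex set $B$ form $\gamma(B)$. An edge with exactly one end in $B$ \emph{crosses} $B$,
and so does any matching containing it. A matching \emph{fills} an odd set $B$ if it has
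$(|B|-1)/2$ edges in $\gamma(B)$. The vertices covered by a matching $M$ form $V(M)$, and the
others are \emph{free}. Symmetric difference is written $\oplus$. Logarithms are binary, and
are taken to be at least 1 in time bounds. As in \cite{G20} we assume that the desired
perfect matching or $f$-factor exists. The machine is a RAM whose words can hold a weight or
an edge index.

\section{The matching algorithm}\label{AlgSec}

In this section and the next, $H=(U,E)$ is a graph that has a perfect matching, with integer
weights $\widehat w$ of magnitude at most $W$. We seek a perfect matching of maximum weight.

\subsection*{Edmonds' Algorithm}

We use blossoms in the sense of \cite{E}; see \cite[Section 2]{DPS} for a review. A blossom
is formed by joining an odd number (at least three) of disjoint vertices and smaller blossoms
in a cycle. The edges of these cycles are \emph{blossom edges}. We identify a blossom with
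its vertex set. The following property is standard.

\begin{itemize}
\item[(B)] For any vertex $v$ of a blossom $B$, the blossom edges contain a perfect matching
of $B-v$ that fills every blossom contained in $B$.
\end{itemize}

Given duals $y$ on vertices and $z\ge0$ on odd sets, put
\[
\yz(uv)=y(u)+y(v)+z(\{B:u,v\in B\}).
\]
For weights $w$, an edge $e$ is \emph{dominated} if $\yz(e)\ge w(e)$ and \emph{tight} if
$\yz(e)=w(e)$.

\begin{lemma}\label{DualLem}
Suppose every edge is dominated, and $M$ is a matching of tight edges that fills every set
$B$ with $z(B)>0$. Then every matching $X$ satisfies
\[
w(X)-y(V(X))\le w(M)-y(V(M)).
\]
\end{lemma}

\begin{proof}
Summing $w(e)\le\yz(e)$ over $X$ bounds the left side by $\sum_Bz(B)(|B|-1)/2$. For $X=M$
this bound is an equality.
\end{proof}

Our working weights are always even integers. A \emph{structured matching} consists of a
matching $M$, a laminar family of blossoms each filled by the blossom edges of $M$, integers
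$y$ on the vertices, and even integers $z\ge0$ on the blossoms. Every edge must be dominated,
and all matched edges and blossom edges must be tight. After each step of the algorithm we
discard maximal blossoms with $z=0$ until there are none.

A \emph{node} is a maximal blossom or a vertex in no blossom. The \emph{tight graph} consists
of the nodes and the tight edges joining different nodes. An augmenting path of the tight
graph extends through the blossoms to an augmenting path of the original graph. Augmenting
it gives another structured matching.

Here are the two subroutines, for a graph with $\nu$ vertices and $\mu\ge\nu/2$ edges.

\paragraph*{Disjoint paths}
A maximal set of vertex-disjoint augmenting paths of the tight graph can be found and
augmented in time $O(\mu)$ \cite[Section 8]{GT91}; see also \cite{G17}.

\paragraph*{Edmonds' search}
Take a structured matching and a set $R$ of free vertices, the \emph{roots}, whose $y$-values
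have the same parity. Assume some augmenting path, not necessarily tight, has an end in $R$.
The search forms and expands blossoms and makes some number $\delta$ of unit \emph{dual
adjustments}. It finishes by augmenting one path of tight edges that has an end in $R$. It
maintains a structured matching throughout.

An adjustment decreases $y$ by 1 at each root and does not change $y$ at other free vertices.
It changes any $y$-value by at most 1, and changes $z$ only on maximal blossoms, by at most 2.
If the initial tight graph has no augmenting path then $\delta\ge1$. The search takes time
$O(\mu\log\nu)$ \cite{GMG}. If $\delta$ is known to be $O(\nu)$, a bucket queue reduces the
time to $O(\mu)$ \cite[Sections 2 and 5]{DPS}.

\subsection*{The Scaling Loop}

Let $c=3|U|$ and $s=\lceil\log cW\rceil+1$. The scales are numbered $i=s,s-1,\ldots,0$.
Scale $i$ has the \emph{target weights}
\[
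\overline w(e)=2\lceil c\,\widehat w(e)/2^i\rceil .
\]
Its working weights $w$ start out equal to $\overline w$. They change during the scale, but
we will see that they always satisfy
\begin{equation}\label{ErrEqn}
\overline w\le w\le\overline w+10 .
\end{equation}
The scale ends with a perfect structured matching for $w$.

This solves the problem. By Lemma~\ref{DualLem} the final matching $M$ is a maximum weight
perfect matching for $w$. The last target is $2c\,\widehat w$. So every perfect matching $X$
has $2c\,\widehat w(X)\le2c\,\widehat w(M)+5|U|$, and integrality gives
$\widehat w(X)\le\widehat w(M)$.

A scale \emph{inherits} the final matching $M_0$ and the blossoms of the preceding scale. Let
$w_0,y_0,z_0$ be twice the final weights and duals of that scale. For the first scale take
$w_0\equiv4$, $y_0\equiv2$, no blossoms, and any perfect matching $M_0$. (Only the analysis
uses $M_0$.) In both cases we have a perfect structured matching for $w_0$, with $y_0$ even
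and $z_0$ divisible by 4. Furthermore
\begin{equation}\label{OldEqn}
\overline w\le w_0\le\overline w+22 .
\end{equation}
In the first scale this holds because $\overline w(e)\in\{0,2\}$. In later scales it follows
from \eqref{ErrEqn}, since twice the old target exceeds the new target by 0 or 2.

\subsection*{Algorithm for a Scale}

A scale builds its matching and blossoms from scratch. The inherited blossoms only guide the
recursion. Fix
\[
K=\lceil|U|^{1/5}\rceil\ge2 .
\]
Let $Q$ be $U$ or an inherited blossom. Relative to $Q$, an inherited blossom $B\subseteq Q$
is \emph{large} if $|B|>|Q|/K$, and \emph{small} otherwise. The \emph{pieces} of $Q$ are its
maximal small blossoms, together with a singleton for each remaining vertex. They partition
$Q$.

If $C$ is an inherited blossom or a singleton, define the \emph{floor} of $v\in C$ to be the
even integer
\[
\lambda_C(v)=y_0(v)+\tfrac12\,z_0(\{B:C\subsetneq B\}).
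\]
Put $\lambda_U\equiv-\infty$. Clearly $\lambda_Q\le\lambda_C$ on each piece $C$ of $Q$.

The scale consists of the call $\Solve(U)$ of Figure~\ref{AlgFig}. The call $\Solve(Q)$ works
on the induced subgraph $H[Q]$. In this call a vertex $v\in Q$ is \emph{active} if it is free
and $y(v)>\lambda_Q(v)+1$. To \emph{raise} a node is to add 1 to $y$ at each of its vertices
and, if it is a blossom, to subtract 2 from its $z$-value. To give an edge a \emph{bonus} is
to add 2 to its weight. A call can cancel only the bonuses that it gave itself.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\smallskip
\textbf{Algorithm} $\Solve(Q)$:

\quad if $Q=\{v\}$, leave $v$ free, set $y(v)\gets\lambda_Q(v)+1$ and return

\quad call $\Solve(C)$ for every piece $C$ of $Q$, and take the union of the results

\quad repeat

\qquad execute \Batch

\qquad if no vertex is active, return

\qquad execute Edmonds' search with the active vertices as roots

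\medskip
\textbf{Algorithm} \Batch:

\quad 1. cancel the bonus of every unmatched edge that joins two different nodes

\quad 2. augment a maximal set of vertex-disjoint augmenting paths of the tight graph

\quad 3. raise every node on these paths, and give a bonus to every matched edge

\quad\phantom{3.} that joins two of these nodes
\smallskip
\end{minipage}}
\caption{The algorithm for a scale.}\label{AlgFig}
\end{figure}

When $Q\ne U$ the floors are enforced by \emph{pendants}. Before each step (a \Batch\ or a
search) we attach to every $v\in Q$ a new free vertex $v'$, with $y(v')=0$ and
$w(vv')=\lambda_Q(v)$. The edge $vv'$ is dominated exactly when $y(v)\ge\lambda_Q(v)$. After
the step we delete the pendants, so a vertex that was matched to its pendant becomes free.
Pendants have degree one, so they never belong to blossoms.

\paragraph*{Correctness}
A piece of $Q$ with more than one vertex has size at most $|Q|/K$. So the calls with $|Q|>1$
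form at most five levels, and the sets $Q$ on one level are disjoint. An edge that gets a
bonus in line 3 was unmatched in line 1, so it holds at most one bonus from each call. This
proves \eqref{ErrEqn}.

\begin{lemma}\label{BatchLem}
\Batch\ transforms a structured matching on $H[Q]$ with $y\ge\lambda_Q$ into another one.
Afterwards the tight graph, with new pendants attached if $Q\ne U$, has no augmenting path.
\end{lemma}

\begin{proof}
Line 1 lowers only the weights of edges that need not be tight. Raising a node keeps
$z\ge0$, since a maximal blossom has $z\ge2$. It preserves $\yz$ on edges inside the node and
adds 1 to $\yz$ on edges crossing it. A matched edge that crosses a raised node joins two
raised nodes, so its bonus keeps it tight. No $y$-value decreases. This proves the first
claim.

After line 3, no unmatched edge crossing a raised node is tight. Neither is the new pendant
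edge of a raised vertex. So a component of the new tight graph that contains a raised vertex
lies within one raised node, or within two raised nodes joined by a matched edge. It
therefore has at most one free vertex. An augmenting path in any other component was already
present in line 2 and was disjoint from the chosen paths. This contradicts maximality.
\end{proof}

For a call $\Solve(Q)$ with $|Q|>1$, define the \emph{liquidated duals} $y_1,z_1$ on $H[Q]$.
Set $y_1=\lambda_C$ on each piece $C$. Set $z_1=z_0$ on the small blossoms and $z_1=0$
elsewhere. Thus each inherited blossom $B$ that is large or contains $Q$ contributes
$z_0(B)/2$ to $y_1$ at each of its vertices in $Q$. So every $e\in\gamma(Q)$ has
\begin{equation}\label{LiqEqn}
\widehat{y_1z_1}(e)=\widehat{y_0z_0}(e)
+\tfrac12\,z_0(\{B\text{ large}:e\text{ crosses }B\})\ \ge\ w_0(e).
\end{equation}
At any moment let $t$ be the number of dual adjustments made so far by the searches of this
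call, not counting its recursive calls.

\begin{lemma}\label{SolveLem}
$\Solve(Q)$ returns a structured matching on $H[Q]$. If $Q=U$ it is perfect. Otherwise
$y\ge\lambda_Q$, and every free vertex has $y(v)=\lambda_Q(v)+1$. During each search of the
call, up to its augmentation,
\begin{equation}\label{FreeEqn}
y(a)=y_1(a)+1-t\ \text{ for every root }a,\qquad
y(b)\le y_1(b)+1\ \text{ for every free }b\in Q.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|Q|$. Singletons are trivial. For $|Q|>1$ the recursive calls give
$y\ge y_1\ge\lambda_Q$, with $y=y_1+1$ at every free vertex. An edge $uv$ joining different
pieces still has its target weight and lies in no small blossom. So \eqref{LiqEqn} and
\eqref{OldEqn} give
\[
y(u)+y(v)\ge\widehat{y_1z_1}(uv)\ge w_0(uv)\ge w(uv).
\]
Hence the loop starts with a structured matching.

Consider a vertex $v$ that is free after some step. One possibility is that the step matched
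$v$ to its pendant. Then $y(v)=\lambda_Q(v)$ held at the augmentation and $y(v)$ has since
increased by at most 1, so $v$ is inactive. Otherwise $v$ was free throughout the step. Then
it was not raised, and $y(v)$ changed only if $v$ was a root.

It follows that no vertex ever becomes active in the loop, and an active vertex has been a
root of every earlier search. This gives the equation in \eqref{FreeEqn}. It also gives the
inequality, because an inactive free vertex has $y\le\lambda_Q+1\le y_1+1$.

Since $y_1$ is even, the roots of a search have the same parity. Some augmenting path has an
end at a root: use a pendant edge if $Q\ne U$, and the existence of a perfect matching if
$Q=U$. So each search is legal. It preserves $y\ge\lambda_Q$, because the pendants keep dual
0 and their edges stay dominated. Its augmentation leaves some root matched or inactive, so
the loop terminates.

The last step is a \Batch, after which no vertex is active. For $Q=U$ this means no vertex is
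free. For $Q\ne U$ each free vertex has $y(v)\in\{\lambda_Q(v),\lambda_Q(v)+1\}$. The first
value would make $vv'$ a tight augmenting path, contrary to Lemma~\ref{BatchLem}.
\end{proof}

\section{The number of searches}\label{TimeSec}

\subsection*{Preparation}

Fix a call $\Solve(Q)$ with $|Q|>1$. We will compare its matching with the following
modification of $M_0$.

\begin{lemma}\label{RefLem}
$H$ has a matching $N$ with at most $2K$ free vertices that crosses no large blossom, fills
every small blossom, and uses only edges of $M_0$ and inherited blossom edges.
\end{lemma}

\begin{proof}
Start with $N=M_0$. We maintain the invariant that $N$ fills every small blossom and every
large blossom that it crosses.

The minimal large blossoms are disjoint, so there are at most $K$ of them. Process each such
blossom $A$ in turn. If no large blossom containing $A$ is crossed, do nothing. Otherwise let
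$B\supseteq A$ be the largest crossed large blossom. Since $B$ is filled, exactly one edge of
$N$ crosses it. Delete that edge. Then choose $v\in A$ and replace $N\cap\gamma(B)$ by the
matching of $B-v$ given by (B). This decreases $|N|$ by one.

The invariant is preserved. Blossoms contained in $B$ are filled, by (B). Blossoms disjoint
from $B$ keep their inside edges and gain no crossing edge. Blossoms in $Q$ that properly
contain $B$ are large and remain uncrossed.

Now no large blossom containing $A$ is crossed, since those inside $B$ are filled and contain
the free vertex $v$. This stays true. Indeed a later step adds edges only inside a crossed
large blossom $B'$. Such a $B'$ does not contain $A$, so each blossom containing $A$ either
contains $B'$ or is disjoint from it.

Every large blossom contains a minimal one, so in the end none is crossed. The perfect
matching $M_0$ has shrunk by at most $K$ edges.
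\end{proof}

Note that $N$ does not cross $Q$, because $Q$ is either $U$ or a large blossom. By
\eqref{LiqEqn} the edges of $N\cap\gamma(Q)$ are tight for $w_0,y_1,z_1$. So
Lemma~\ref{DualLem} applies in $H[Q]$ to $N\cap\gamma(Q)$ with these weights and duals.

\subsection*{The analysis}

\begin{lemma}\label{PathLem}
Consider any moment in a search of $\Solve(Q)$ before its augmentation. Let $M$ be the
current matching and $R$ the set of roots. At least $(|R|-2K)/2$ components of $M\oplus N$
are $M$-augmenting paths in $Q$ with at least $(t-2)/22$ edges each.
\end{lemma}

\begin{proof}
The component of $M\oplus N$ containing a root is a path in $Q$ that starts at that root,
possibly with no edges. If it is not $M$-augmenting, it ends at a free vertex of $N$ and
contains no other root. This accounts for at most $2K$ roots. So at least $(|R|-2K)/2$
components are $M$-augmenting paths with a root at one end.

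Let $P$ be such a path, joining a root $a$ to a free vertex $b$. Apply Lemma~\ref{DualLem}
twice in $H[Q]$. Comparing $M$ with $M\oplus P$ under the current duals gives
\[
w(P\cap N)-w(P\cap M)\le y(a)+y(b).
\]
Comparing $N$ with $N\oplus P$ under the liquidated duals gives
\[
w_0(P\cap N)-w_0(P\cap M)\ge y_1(a)+y_1(b).
\]
By \eqref{ErrEqn} and \eqref{OldEqn}, $w$ and $w_0$ differ by at most 22 on each edge.
Subtracting and using \eqref{FreeEqn},
\[
22\,|P|\ \ge\ \bigl(y_1(a)-y(a)\bigr)+\bigl(y_1(b)-y(b)\bigr)\ \ge\ (t-1)-1.\qedhere
\]
\end{proof}

It remains to bound the total length of these paths. Call $H$ \emph{$(\Phi,h)$-shallow}, for
$h\ge1$, if it has a matching $D$ with $2\Phi$ free vertices such that no cycle is
$D$-alternating and every $D$-alternating path has at most $h$ edges. Suppose this holds, and
let $X$ be any matching with at most $2q$ free vertices. Then $X\oplus D$ consists of
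$D$-alternating paths whose ends are free in $X$ or in $D$. Hence
\begin{equation}\label{DistEqn}
|X\oplus D|\le h(\Phi+q).
\end{equation}

\begin{lemma}\label{CountLem}
If $H$ is $(\Phi,h)$-shallow, the loop of $\Solve(Q)$ executes $O(\sqrt{h\Phi}+h+K)$ searches.
\end{lemma}

\begin{proof}
Let $L=2h+\sqrt{h\Phi}$. By Lemma~\ref{BatchLem} every search makes a dual adjustment. So
after $\lceil22L+2\rceil$ searches we have $(t-2)/22\ge L$. If there is another search, let
$R$ be its set of roots, and apply Lemma~\ref{PathLem} at its start. We get
$p\ge(|R|-2K)/2$ disjoint paths with at least $L$ edges each. Switching $N$ along all of them
gives a matching $N'$ with at most $2(K+p)$ free vertices. By \eqref{DistEqn},
\[
pL\le|N\oplus N'|\le|N\oplus D|+|N'\oplus D|\le h(2\Phi+2K+p).
\]
Thus $p\,(h+\sqrt{h\Phi})\le2h\Phi+2hK$. This gives $p\le2\sqrt{h\Phi}+2K$, and so
$|R|\le4\sqrt{h\Phi}+6K$. Each search decreases the number of active vertices, so at most
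$|R|$ searches remain.
\end{proof}

\subsection*{The time bound}

\begin{theorem}\label{MatchThm}
On a $(\Phi,h)$-shallow graph $H=(U,E)$ the algorithm finds a maximum weight perfect matching
in time
\[
O\bigl((\sqrt{h\Phi}+h+|U|^{1/4})\,|E|\,\log(|U|W)\bigr).
\]
\end{theorem}

\begin{proof}
Correctness was shown in Section~\ref{AlgSec}. Consider a call with $|Q|>1$, and let
$\mu=|\gamma(Q)|\ge|Q|/2$. The pieces, their floors and their edge lists are found in time
$O(\mu)$ by traversing the tree of inherited blossoms in $Q$. Each \Batch\ takes time
$O(\mu)$.

If a search has more than $2K$ roots, Lemma~\ref{PathLem} supplies at least one path. So
$t\le22|Q|+2$ throughout that search, and it takes time $O(\mu)$ with a bucket queue. At most
$2K$ searches have $2K$ or fewer roots, and each takes time $O(\mu\log|U|)$. By
Lemma~\ref{CountLem} the call takes time $O((\sqrt{h\Phi}+h+K\log|U|)\,\mu)$, excluding
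recursion. The values $\mu$ sum to at most $5|E|$ in a scale, $K\log|U|=O(|U|^{1/4})$, and
there are $O(\log(|U|W))$ scales. This gives the stated bound.

Finally we check that the numbers fit in $O(1)$ words. In a given scale let $\Lambda\ge1$ be
an upper bound on $|U|\max|w|$ and on every $|y_0(v)|+z_0(\{B:v\in B\})$. If $Q\ne U$, each
root has $y(a)\ge\lambda_Q(a)\ge-\Lambda$. If $Q=U$, some augmenting path joins two roots
$a,b$, and Lemma~\ref{DualLem} gives $y(a)+y(b)\ge-\Lambda$. In both cases \eqref{FreeEqn}
shows $t=O(\Lambda)$. A call executes \Batch\ at most $t+1$ times, and there are five levels.
So $\Lambda$ need only grow by a constant factor per scale, and all numbers have
$O(\log(|U|W))$ bits.
\end{proof}

Every graph with $n$ vertices is $(n/2,1)$-shallow: take $D=\emptyset$. So
Theorem~\ref{MatchThm} includes the bound $O(\sqrt n\,m\log nW)$ of \cite{DPS} for ordinary
matching.

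\section{\boldmath$f$-factors}\label{FactorSec}

A \emph{$d$-superconcentrator} is an acyclic digraph with $d$ \emph{inputs} of indegree 0 and
$d$ other vertices, the \emph{outputs}, of outdegree 0. For any set of inputs and any equally
large set of outputs, there must be vertex-disjoint paths linking all of the first set to the
second. Gabber and Galil \cite{GG} construct one with $O(d)$ vertices and arcs. Its paths have
length $O(\log d)$ and it can be built in time $O(d)$; see Appendix~\ref{NetApp}.

\paragraph*{Pruning}
Delete the vertices of $G$ with $f(v)=0$, so that $n\le2\Phi$. An $f$-factor uses at most
$\min\{f(u),f(v)\}$ edges joining $u$ and $v$, where possibly $u=v$. So for each pair we keep
at most that many edges, choosing the heaviest. This preserves the optimum, and takes linear
time by bucket sorting and selection. Now $m\le\sum_v nf(v)\le4\Phi^2$.

\paragraph*{The graph \boldmath$H$}
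For each vertex $v$ of $G$ take a $d(v)$-superconcentrator $S_v$. Here $d(v)\ge f(v)$ is the
degree of $v$, with loops counted twice. Assign the inputs of $S_v$ one-to-one to the edge
ends at $v$. Designate $f(v)$ of its outputs as \emph{terminals}. Construct $H$ as follows.
\begin{itemize}
\item Each vertex $x$ of $S_v$ gives a vertex $x^-$. Unless $x$ is a terminal, it also gives
a vertex $x^+$ and an edge $x^-x^+$ of weight 0. These edges form a matching $D$.
\item Each arc $(x,x')$ of $S_v$ gives an edge $x^+x'^-$ of weight 0.
\item Each edge of $G$, whose ends are assigned to inputs $p$ and $q$, gives an edge $p^-q^-$
of the same weight. We call it a \emph{$G$-edge}.
\end{itemize}
The graph $H$ has $O(m)$ vertices and edges and is built in time $O(m)$.

\begin{lemma}\label{RedLem}
A set of edges of $G$ is an $f$-factor if and only if it is the set of $G$-edges of some
perfect matching of $H$. Moreover $H$ is $(\Phi,h)$-shallow with $h=O(\log\Phi)$.
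\end{lemma}

\begin{proof}
Among the vertices coming from $S_v$, those marked $-$ outnumber those marked $+$ by $f(v)$.
Every edge coming from $S_v$ joins opposite marks. So a perfect matching covers exactly
$f(v)$ inputs of $S_v$ with $G$-edges, and its $G$-edges form an $f$-factor.

Conversely, an $f$-factor selects $f(v)$ inputs of each $S_v$. Link them to the terminals by
disjoint paths. Match the $G$-edges of the factor, the edges given by the arcs of these
paths, and the edge $x^-x^+$ for every $x$ on none of the paths. This is a perfect matching.

The free vertices of $D$ are the $2\Phi$ terminals. Now follow a $D$-alternating path or
cycle. After it traverses a $G$-edge, or an arc in the forward direction, it is at a vertex
$x^-$. It can continue only to $x^+$ and then forward along an arc leaving $x$. So from then
on it follows a directed path of one network. The networks are acyclic, so there is no
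alternating cycle. For the same reason, the edges of an alternating path outside $D$ come
from at most one $G$-edge and at most two directed paths. Its length is therefore
$O(\log m)=O(\log\Phi)$.
\end{proof}

\begin{theorem}\label{FactorThm}
A maximum weight $f$-factor of a multigraph, with integer weights of magnitude at most $W$,
can be found deterministically in time $O(\sqrt{\Phi\log\Phi}\;m\log\Phi W)$.
\end{theorem}

\begin{proof}
Only $G$-edges have nonzero weight. So by Lemma~\ref{RedLem} the $G$-edges of a maximum
weight perfect matching of $H$ form a maximum weight $f$-factor. Apply
Theorem~\ref{MatchThm} with $h=O(\log\Phi)$, $|E|=O(m)$ and $|U|=O(\Phi^2)$. Then
$\sqrt{h\Phi}+h+|U|^{1/4}=O(\sqrt{\Phi\log\Phi})$ and $\log(|U|W)=O(\log\Phi W)$.
\end{proof}

\appendix
\section{Superconcentrators}\label{NetApp}

We recall the construction of \cite{GG}, which follows Pippenger's recursion \cite{P}, to make
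its depth and construction time explicit.

Let $k=r^2$. Take a left and a right copy of $\mathbb Z_r^2$, and join each left vertex
$(a,b)$ to the right vertices
\[
(a,b),\quad(a,a+b),\quad(a,a+b+1),\quad(a+b,b),\quad(a+b+1,b).
\]
Gabber and Galil prove that any $x$ left vertices have at least
$\bigl(1+\frac{2-\sqrt3}{4}(1-\frac xk)\bigr)x$ neighbors. For $x\le k/2$ this is at least
$31x/30$.

Let $r$ be a multiple of 62. Add $k/31$ new left vertices, joined to disjoint groups of 31
right vertices. Then any set of $x\le16k/31$ left vertices has at least $x$ neighbors. This
is clear if it contains at least $x/31$ new vertices. Otherwise its old vertices have at
least $\frac{31}{30}\min\{\frac{30x}{31},\frac k2\}\ge x$ neighbors. By Hall's theorem every
such set can be matched into the right side.

For $d$ below a suitable constant, use the complete bipartite digraph as the
$d$-superconcentrator. For larger $d$ choose the least admissible $r$ with $32k/31\ge d$. Then
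$k=31d/32+O(\sqrt d)\le0.99\,d$. Use $d$ left vertices of the above graph as inputs, and
identify its right vertices with the inputs of a recursively built $k$-superconcentrator.
Join the outputs of that network to $d$ new outputs by the mirror image of the same graph.
Finally add an arc from input $i$ to output $i$, for each $i$.

To link equally large sets of inputs and outputs, use the direct arcs for their common
indices. At most $d/2\le16k/31$ inputs remain, and equally many outputs. Match both sets into
the inner network and link them there. Each level of the recursion adds 2 to the depth and
$O(d)$ to the size and the construction time. So the depth is $O(\log d)$, and the size and
time are $O(d)$.

\begin{thebibliography}{99}

\bibitem{DK} E.~Dahlhaus and M.~Karpinski, Perfect matching for regular graphs is
$AC^0$-hard for the general matching problem, \emph{J. Comput. System Sci.} 44 (1992),
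94--102.

\bibitem{DHZ} R.~Duan, H.~He and T.~Zhang, A scaling algorithm for weighted $f$-factors in
general graphs, \emph{Proc. 47th ICALP} (2020), Article 41.

\bibitem{DPS} R.~Duan, S.~Pettie and H.-H.~Su, Scaling algorithms for weighted matching in
general graphs, \emph{ACM Trans. Algorithms} 14 (2018); arXiv:1411.1919.

\bibitem{E} J.~Edmonds, Maximum matching and a polyhedron with 0,1-vertices, \emph{J. Res.
Nat. Bur. Standards} 69B (1965), 125--130.

\bibitem{GG} O.~Gabber and Z.~Galil, Explicit constructions of linear-sized
superconcentrators, \emph{J. Comput. System Sci.} 22 (1981), 407--420.

\bibitem{G85} H.~N.~Gabow, A scaling algorithm for weighted matching on general graphs,
\emph{Proc. 26th FOCS} (1985), 90--100.

\bibitem{G17} H.~N.~Gabow, The weighted matching approach to maximum cardinality matching,
\emph{Fund. Inform.} 154 (2017), 109--130.

\bibitem{G18} H.~N.~Gabow, Data structures for weighted matching and extensions to
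$b$-matching and $f$-factors, \emph{ACM Trans. Algorithms} 14 (2018), Article 39.

\bibitem{G20} H.~N.~Gabow, A weight-scaling algorithm for $f$-factors of multigraphs,
arXiv:2010.01102 (2020).

\bibitem{GT89} H.~N.~Gabow and R.~E.~Tarjan, Faster scaling algorithms for network problems,
\emph{SIAM J. Comput.} 18 (1989), 1013--1036.

\bibitem{GT91} H.~N.~Gabow and R.~E.~Tarjan, Faster scaling algorithms for general graph
matching problems, \emph{J. ACM} 38 (1991), 815--853.

\bibitem{GMG} Z.~Galil, S.~Micali and H.~N.~Gabow, An $O(EV\log V)$ algorithm for finding a
maximal weighted matching in general graphs, \emph{SIAM J. Comput.} 15 (1986), 120--130.

\bibitem{HRT} I.~Haviv, O.~Regev and A.~Ta-Shma, On the hardness of satisfiability with
bounded occurrences in the polynomial-time hierarchy, \emph{Theory of Computing} 3 (2007),
45--60.

\bibitem{HK} J.~E.~Hopcroft and R.~M.~Karp, An $n^{5/2}$ algorithm for maximum matchings in
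bipartite graphs, \emph{SIAM J. Comput.} 2 (1973), 225--231.

\bibitem{LLZ} G.~Z.~Li, J.~Li and J.~Zhang, Maximum cardinality matching in $n^{2+o(1)}$
time, arXiv:2610.40591 (2026).

\bibitem{OAI} OpenAI, Almost-linear-time maximum-cardinality matching in general graphs,
preprint, github.com/openai/math (2026).

\bibitem{P} N.~Pippenger, Superconcentrators, \emph{SIAM J. Comput.} 6 (1977), 298--304.

\bibitem{Tu} W.~T.~Tutte, A short proof of the factor theorem for finite graphs, \emph{Canad.
J. Math.} 6 (1954), 347--352.

\bibitem{WZ} Y.~Wu and L.~Zhong, Fusion Blossom: fast MWPM decoders for QEC,
arXiv:2305.08307 (2023).

\end{thebibliography}

\end{document}
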